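# Annihilating diffusions across a membrane: the hydrodynamic limit at every annihilation distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Fan proved a law of large numbers for two families of $N$ reflected diffusions in adjacent domains of $\mathbb R^d$ that annihilate in pairs within distance $\delta_N$ of an interface. They assumed $\liminf N\delta_N^d>0$, and asked whether this condition is sharp and what the limit points are without it. We answer both questions. Put $\theta_N=N\delta_N^{d-1}$ if $d\ge2$ and $\theta_N=N/\log(1/\delta_N)$ if $d=1$. Their limit holds exactly when $\theta_N\to\infty$, and annihilation disappears when $\theta_N\to0$. In between, the limit has a smaller reaction rate, which we identify. We keep their Lipschitz domains, rough coefficients and absorbing sets, and we allow measures as initial data.

## 1. Introduction

Chen and Fan [4] introduced the following model for charge transport in a solar cell. Two bounded domains $D_+,D_-\subset\mathbb R^d$ meet along an interface $I$. Each contains $N$ particles, which move as independent reflected diffusions and are absorbed at harvest sites $\Lambda_\pm$ away from $I$. Two particles of opposite sign that are within distance about $\delta_N$ of a common point of $I$ annihilate at a rate of order $\lambda/(N\delta_N^{d+1})$.

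The main theorem of [4] says that if $\liminf N\delta_N^d>0$, then the empirical measures converge to the solution of two heat equations coupled on $I$. The Question at the end of [4, Section 5] asks whether this hypothesis is sharp, and asks for all limit points in its absence.

A heuristic computation suggests the answer. When $d\ge2$, a pair that enters the interaction region spends a time of order $\delta_N^2$ there, so its accumulated annihilation rate is of order $1/(N\delta_N^{d-1})$. When $d=1$, repeated returns multiply the time by $\log(1/\delta_N)$. The relevant parameter should therefore be

$$
\theta_N:=\begin{cases}N\delta_N^{d-1},&d\ge2,\\ N/\log(1/\delta_N),&d=1.\end{cases}\tag{1.1}
$$

### 1.1. Main result and applications

Let the particles in $D_\pm$ have diffusion matrix $\mathbf a_\pm$ and symmetrizing density $\rho_\pm$. Suppose that $\theta_N\to\theta\in[0,\infty]$ and that the initial empirical measures converge to mutually singular measures, for instance measures with densities. Theorem 5.1 states that the empirical measures converge to $u_\pm(t,x)\rho_\pm(x)\,dx$, where

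$$
\begin{cases}
\partial_tu_\pm=\dfrac1{2\rho_\pm}\nabla\cdot(\rho_\pm\mathbf a_\pm\nabla u_\pm)&\text{in }D_\pm,\\[4pt]
u_\pm=0&\text{on }\Lambda_\pm,\\[2pt]
\partial u_\pm/\partial\vec\nu_\pm=\lambda_\theta\,\rho_\mp\,u_+u_-\mathbf 1_I&\text{on }\partial D_\pm\setminus\Lambda_\pm,
\end{cases}\tag{1.2}
$$

and $\vec\nu_\pm$ is the inward conormal. There are three regimes.

- If $\theta=\infty$, then $\lambda_\theta=\lambda$. This is the limit found in [4].
- If $0<\theta<\infty$, then $0<\lambda_\theta<\lambda$ wherever $\lambda>0$, and $\lambda_\theta$ is given by (4.1) or (4.2).
- If $\theta=0$, then $\lambda_\theta=0$ and the equations decouple.

For example, for reflected Brownian motions and $0<\theta<\infty$,

$$
\frac1{\lambda_\theta}=\frac1\lambda+\frac2{\pi\theta}\quad(d=1),\qquad
\lambda_\theta=\sqrt2\,\pi\theta\Big(1-\frac{\tanh k}k\Big),\quad k^2=\frac{3\lambda}{\sqrt2\,\pi\theta}\quad(d=2).
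$$

It follows that $\theta_N\to\infty$ is necessary and sufficient for the conclusion of [4], and that the limit points of the system correspond to those of $\theta_N$ (Corollary 5.2). The number of pairs lost to recombination by time $t$, divided by $N$, converges to $\frac12\int_0^t\int_I\lambda_\theta\rho_+\rho_-u_+u_-\,d\sigma\,dr$.

We also treat initial measures that share mass on $I$. If $\theta>0$ and a nondegeneracy condition holds, the shared mass is annihilated instantly and the remainder follows (1.2) (Theorem 5.3).

### 1.2. Key ideas

We work with the random measure recording when and where annihilations occur. It has mass at most one, so it is tight, and it determines the empirical measures up to a small martingale.

To identify its limit, fix a short time interval of length $h$ and join two particles if their annihilation clock rings during that interval. The expected number of pairs of edges sharing a vertex is $O(Nh^{3/2})$, whatever $\delta_N$ is. Every isolated edge is an annihilation. After summing over intervals and dividing by $N$, we can thus treat pairs separately at a cost of $O(\sqrt h)$.

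All dependence on $\delta_N$ is then contained in a two-particle problem, which we solve by blowing up at almost every point of $I$. An $L^1$ contraction gives uniqueness for the limit equation.

### 1.3. Literature

The closest work is [4]. A lattice version is treated in [5]. Fluctuations are studied in [3], under the stronger condition $\liminf N\delta_N^{2d}>0$.

Rates given by capacities are classical for reactions in the bulk. See Lang and Nguyen [13], Sznitman [16] and Norris [15] for reaction on contact. Hammond and Rezakhanlou [10, 11] treat soft potentials, for Brownian particles in the whole space with independent initial positions. Our formulas for $\lambda_\theta$ are interface analogues of theirs, with $d+1$ in the role of the dimension. The factor $1-\tanh(k)/k$ is known from the Doi reaction model in three dimensions [7].

Several other ideas used here have well-known precedents. Counting edges of an interaction graph is a standard route to propagation of chaos [9]. The two-particle limit resembles the "strange term" of Cioranescu and Murat [6]. The uniqueness proof is a version of Kato's inequality [12]. Instantaneous loss of singular initial mass goes back to Brezis and Friedman [2].

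Section 2 gives the assumptions and Section 3 constructs the system. Section 4 studies the limit equation. The results are stated in Section 5 and proved in Section 6, apart from the two-particle limit, which is postponed to Section 7.

## 2. Preliminaries

### 2.1. Reflected diffusions killed on a closed set

Let $D\subset\mathbb R^d$ be a bounded Lipschitz domain and let $\rho\in W^{1,2}(D)\cap C(\bar D)$ be strictly positive. Let $\mathbf a$ be a symmetric, bounded, uniformly elliptic matrix with entries in $W^{1,2}(D)$. The reflected diffusion $\bar X$ is associated with the form $\frac12\int_D\mathbf a\nabla f\cdot\nabla g\,\rho\,dx$ on $W^{1,2}(D)$.

Let $\Lambda\subset\bar D$ be closed and regular, meaning that the hitting time $T_\Lambda$ vanishes a.s. from each point of $\Lambda$. Let $X$ be $\bar X$ killed at $T_\Lambda$. All functions are set to zero at the cemetery. Write $\sigma=\mathcal H^{d-1}$ and $D^\delta=\{x\in D:\operatorname{dist}(x,\partial D)<\delta\}$.

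We use the following facts from [4, Section 2.1]. The transition densities $\bar p$ and $p$ with respect to $\rho\,dx$ are symmetric and continuous on $(0,\infty)\times\bar D\times\bar D$, and

$$
p(t,x,y)=\bar p(t,x,y)-\mathbb E_x\big[\bar p(t-T_\Lambda,\bar X_{T_\Lambda},y);\,T_\Lambda\le t\big].\tag{2.1}
$$

The density $p$ vanishes if $x$ or $y$ is in $\Lambda$. The semigroup $P_t$ of $X$ is strongly continuous on $C_\infty(\bar D\setminus\Lambda)=\{f\in C(\bar D):f|_\Lambda=0\}$. On bounded time intervals, and for small $\delta$,

$$
C^{-1}t^{-d/2}e^{-C|x-y|^2/t}\le\bar p(t,x,y)\le Ct^{-d/2}e^{-|x-y|^2/(Ct)},\tag{2.2}
$$

$$
\frac1\delta\int_{D^\delta}\bar p(t,x,y)\,dy+\int_{\partial D}\bar p(t,x,z)\,\sigma(dz)\le\frac C{\sqrt t}.\tag{2.3}
$$

By (2.2), $\mathbb E_x|\bar X_t-x|^2\le Ct$. The strong Markov property then gives

$$
\mathbb P_x\Big(\sup_{s\le t}|\bar X_s-x|\ge r\Big)\le Ct/r^2,\qquad t\le1.\tag{2.4}
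$$

For a measure $\mu$ we write $P_t\mu(x)=\int p(t,x,y)\,\mu(dy)$.

### 2.2. Assumptions and notation

The next two assumptions hold throughout.

**Assumption 2.1 (Geometric setting).** The domains $D_\pm$ are disjoint, and $I=\bar D_+\cap\bar D_-$ is nonempty. The data $(D_\pm,\mathbf a_\pm,\rho_\pm,\Lambda_\pm)$ are as in Section 2.1, and $\Lambda_\pm\cap I=\emptyset$.

Let $c_{d+1}$ be the volume of the unit ball of $\mathbb R^{d+1}$. Set $v_d=2^{(d-5)/2}c_{d+1}$ and

$$
I^\delta=\{(x,y)\in D_+\times D_-:\ |x-z|^2+|y-z|^2<\delta^2\text{ for some }z\in I\}.
$$

**Assumption 2.2 (Annihilation potential).** We are given a continuous $\lambda\ge0$ on $I$ and a function $\hat\lambda\in C(\bar D_+\times\bar D_-)$ with $\hat\lambda(z,z)=\lambda(z)$ on $I$. The Borel functions $\ell_\delta$ satisfy $0\le\ell_\delta\le C\delta^{-d-1}\mathbf 1_{I^\delta}$ and

$$
\lim_{\delta\to0}\|\ell_\delta-\ell^0_\delta\|_{L^1}=0,\qquad\text{where }\ell_\delta^0=\frac{\hat\lambda}{v_d\delta^{d+1}}\mathbf 1_{I^\delta}.
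$$

**Remark 2.3 (Normalization).** In [4] the constant $c_{d+1}$ stands in place of $v_d$. However, $|I^\delta|/\delta^{d+1}\to v_d\,\sigma(I)$ by Lemma 7.2. For $d=1$, for instance, $I^\delta$ is a quarter disc. The factor $\rho_+\rho_-$ in our equation (4.5) is also absent from [4, (4.1)]. The coefficient $\lambda$ in that equation should therefore be read as $2^{(d-5)/2}\rho_+\rho_-\lambda$. Every model allowed by Assumptions 2.4–2.6 of [4] satisfies our assumptions, with $2^{(d-5)/2}\lambda$ in place of $\lambda$.

Write $m_\pm=\rho_\pm\,dx$ and $m=m_+\otimes m_-$. Let $Z=(X^+,X^-)$ and $\bar Z=(\bar X^+,\bar X^-)$ have independent components, with semigroups $\mathbf P_t$ and $\bar{\mathbf P}_t$. We identify $I$ with $\{(z,z):z\in I\}$, and $\|\cdot\|$ denotes the uniform norm.

We fix a sequence $\delta_N\to0$, often written $\delta$, and set $V_N=\ell_{\delta_N}/(2N)$. Constants may depend on the data above and on a time horizon. A constant $C_s$ may also depend on a time $s>0$.

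If $(x,y)\in I^\delta$, then $x\in D_+^\delta$, $y\in D_-^\delta$ and $|x-y|<2\delta$. Hence

$$
\int\ell_\delta(x,y)\,dy\le C\delta^{-1}\mathbf 1_{D_+^\delta}(x),\qquad\|\ell_\delta\|_{L^1}\le C,\tag{2.5}
$$

and the same holds with the signs exchanged. Using (2.2) in one variable and (2.3) in the other gives

$$
\bar{\mathbf P}_t\ell_\delta\le C\big(\delta^2\vee(t\wedge1)\big)^{-(d+1)/2},\qquad t>0.\tag{2.6}
$$

## 3. Annihilating diffusion system

Start with at most $N$ particles of each sign, at arbitrary and possibly random points of $\bar D_\pm\setminus\Lambda_\pm$. Given these points, let the *free paths* $X_i^+$ and $X_j^-$ be independent copies of $X^\pm$. Let $\Pi_{ij}$ be independent unit-rate Poisson processes on $(0,\infty)^2$. Denote by $\mathcal F_t$ the filtration generated by all of these up to time $t$.

The pair $(i,j)$ *rings* at time $t$ if $\Pi_{ij}$ has a point $(t,v)$ with $v\le V_N(X_i^+(t),X_j^-(t))$. At a ring, both particles are annihilated, provided that neither was annihilated earlier. Free paths and rings continue after annihilation. A particle is *alive* if it has been neither annihilated nor harvested. The living particles form the process of [4, Section 3].

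Define

$$
\mathfrak X_t^{N,\pm}=\frac1N\sum_{i\text{ alive at }t}\mathbf 1_{X_i^\pm(t)},\qquad
\Gamma^N=\frac1N\sum_{\text{annihilations}}\mathbf 1_{(r,x_+,x_-)}.
$$

Here $\mathbf 1_x$ is a Dirac mass, and $(r,x_+,x_-)$ lists the time of an annihilation and the two positions. We write $\Gamma^N_{s,t}(g)$ for the integral of $g(x_+,x_-)$ against $\Gamma^N$ over $s<r\le t$.

The pair $\mathfrak X^N_t=(\mathfrak X_t^{N,+},\mathfrak X_t^{N,-})$ lies in the space $\mathfrak M$ of pairs of measures of mass at most one on $\bar D_\pm\setminus\Lambda_\pm$. As in [4, Remark 5.2], $\mathfrak M$ carries a metric $\varrho$ for convergence against functions in $C_\infty(\bar D_\pm\setminus\Lambda_\pm)$. It is compact.

Given $\mathcal F_0$, the free positions at a time $t\ge s>0$ are independent, with densities at most $C_s$. Therefore, for $F\ge0$ and $t\ge s$,

$$
\mathbb E\langle F,\mathfrak X_t^{N,+}\otimes\mathfrak X_t^{N,-}\rangle\le C_s\|F\|_{L^1(m)},\qquad\mathbb E\,\Gamma^N_{t,t+h}(1)\le C_sh.\tag{3.1}
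$$

The second bound holds because, by (2.5), each pair rings in $(t,t+h]$ with probability at most $C_sh/N$.

## 4. Coupled heat equation with an effective boundary rate

### 4.1. The effective rate

Set $\lambda_0=0$ and $\lambda_\infty=\lambda$, and let $0<\theta<\infty$.

If $d=1$, then $I$ is a single point $z$ and the $\mathbf a_\pm$ are continuous. Define

$$
\lambda_\theta=\frac{\lambda\kappa\theta}{\lambda+\kappa\theta},\qquad\kappa=\frac\pi2\sqrt{\mathbf a_+(z)\mathbf a_-(z)}.\tag{4.1}
$$

If $d\ge2$, then for $\sigma$-a.e. $z\in I$ the inward unit normal $\vec n$ of $D_+$ and the traces $\mathbf a_\pm(z)$ exist. Put

$$
Q=(0,\infty)^2\times\vec n^\perp,\qquad Q_1=\{(\alpha,\beta,w)\in Q:\ \alpha^2+\beta^2+|w|^2/2<1\}.
$$

Then $|Q_1|=v_d$. For a function $f$ on $Q$, let $\nabla^+f=(\partial_\alpha f)\vec n+\nabla_wf$ and $\nabla^-f=(\partial_\beta f)\vec n+\nabla_wf$. Set

$$
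\mathcal D_z(f,g)=\int_Q\big(\mathbf a_+(z)\nabla^+f\cdot\nabla^+g+\mathbf a_-(z)\nabla^-f\cdot\nabla^-g\big).
$$

The quantity $\mathcal D_z(f,f)$ is comparable to $\int_Q|\nabla f|^2$, uniformly in $z$. Let $\dot W(Q)$ be the completion of $C_c^\infty(\bar Q)$ in this energy. Since $\dim Q\ge3$, Sobolev's inequality embeds it in $L^2(Q_1)$. Define

$$
\lambda_\theta(z)=\min_{f\in\dot W(Q)}\Big\{\theta\,\mathcal D_z(f,f)+\frac{\lambda(z)}{v_d}\int_{Q_1}(1-f)^2\Big\}.\tag{4.2}
$$

This is measurable in $z$, since countably many smooth $f$ suffice in a measurable frame. The unique minimizer $H_z$ is characterized by

$$
\theta\,\mathcal D_z(H_z,f)=\frac{\lambda(z)}{v_d}\int_{Q_1}(1-H_z)f,\qquad f\in\dot W(Q).\tag{4.3}
$$

Taking $f=H_z$ gives

$$
\lambda_\theta(z)=\frac{\lambda(z)}{v_d}\int_{Q_1}(1-H_z).\tag{4.4}
$$

**Lemma 4.1.** *We have $c(\lambda\wedge\theta)\le\lambda_\theta\le C(\lambda\wedge\theta)$. Where $\lambda(z)>0$, the map $\theta\mapsto\lambda_\theta(z)$ is an increasing bijection from $[0,\infty]$ onto $[0,\lambda(z)]$.*

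*Proof.* The case $d=1$ is clear. For $d\ge2$, Sobolev's inequality gives $\mathcal D_z(f,f)\ge\kappa_1v_d^{-1}\int_{Q_1}f^2$ with $\kappa_1>0$. Minimizing pointwise on $Q_1$ gives the lower bound in

$$
\frac{\lambda\kappa_1\theta}{\lambda+\kappa_1\theta}\le\lambda_\theta\le\frac{\lambda\kappa_2\theta}{\lambda+\kappa_2\theta}.
$$

For the upper bound, use multiples of a fixed function equal to $1$ on $Q_1$. As a minimum of affine functions, $\lambda_\theta$ is concave in $\theta$. If $\lambda>0$, it stays below $\lambda$ and tends to $\lambda$, so it is strictly increasing. ∎

**Example 4.2.** Let $d\ge2$, let $\mathbf a_\pm$ be the identity, and put $k^2=\lambda/(\theta v_d)>0$. In the variables $(\alpha,\beta,w/\sqrt2)$, equation (4.3) is solved by the decaying radial solution of $-\Delta H=k^2(1-H)\mathbf 1_{\{r<1\}}$ in $\mathbb R^{d+1}$. Write $\mathsf I_p$ for the modified Bessel function. Then $1-H$ is a multiple of $r^{-(d-1)/2}\mathsf I_{(d-1)/2}(kr)$ for $r<1$, and $H$ is a multiple of $r^{1-d}$ for $r>1$. Matching at $r=1$ and using (4.4) gives

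$$
\lambda_\theta=(d^2-1)\,v_d\,\theta\ \frac{\mathsf I_{(d+1)/2}(k)}{\mathsf I_{(d-3)/2}(k)}.
$$

For $d=2$ this is the formula in Section 1.1.

### 4.2. Solutions with measure data

Write $b=\lambda_\theta\rho_+\rho_-$, a bounded function on $I$.

**Definition 4.3.** A *solution* of (1.2) with data $(\mu_+,\mu_-)\in\mathfrak M$ is a pair of nonnegative continuous functions $u_\pm$ on $(0,\infty)\times\bar D_\pm$ such that

$$
u_\pm(t,x)=P_t^\pm\mu_\pm(x)-\frac12\int_0^t\!\!\int_Ip^\pm(t-r,x,z)\,b(z)\,u_+(r,z)u_-(r,z)\,\sigma(dz)\,dr.\tag{4.5}
$$

The sets $I$ and $\Lambda_\pm$ are a positive distance apart, so (2.4) gives $P_r^\pm1\ge\frac12$ on $I$ for small $r$. Integrating (4.5) in $x$ shows that the total flux

$$
\Phi(t):=\frac12\int_0^t\!\!\int_Ib\,u_+u_-\,d\sigma\,dr
$$

is finite. Hence $\Phi(t)\to0$ as $t\to0$. Moreover $\|u_\pm(t)-P_t^\pm\mu_\pm\|_{L^1(m_\pm)}\le\Phi(t)$.

**Proposition 4.4.** *There is at most one solution with given data.*

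*Proof.* Let $u$ and $\tilde u$ be two solutions. Put $w_\pm=u_\pm-\tilde u_\pm$ and $\Delta(t)=\sum_\pm\|w_\pm(t)\|_{L^1(m_\pm)}$. The function $\Delta$ is continuous on $(0,\infty)$, and $\Delta(0+)=0$ by the preceding bound.

Fix $t>0$ and let $S_\pm=\operatorname{sgn}w_\pm(t+h,\cdot)$. Restart (4.5) at time $t$ and integrate against $S_\pm$. Since $u_+u_--\tilde u_+\tilde u_-=u_-w_++\tilde u_+w_-$, we obtain

$$
\Delta(t+h)-\Delta(t)\le-\frac12\int_0^h\!\!\int_Ib\,\big(P^+_{h-r}S_++P^-_{h-r}S_-\big)\,(u_-w_++\tilde u_+w_-)(t+r)\,d\sigma\,dr.
$$

Fix $z\in I$. If $w_+(t,z)\ne0$, then continuity and (2.4) show that $P^+_{h-r}S_+(z)\to\operatorname{sgn}w_+(t,z)$ as $h\to0$, uniformly in $r\le h$. Since $|P^-_{h-r}S_-|\le1$, it follows that

$$
\liminf_{h\to0}\ \inf_{r\le h}\ \big(P^+_{h-r}S_++P^-_{h-r}S_-\big)(z)\,w_+(t+r,z)\ge0.
$$

This also holds if $w_+(t,z)=0$, and the same statement holds for $w_-$. The integrand above is bounded, so Fatou's lemma shows that the upper right Dini derivative of $\Delta$ is nonpositive. Hence $\Delta\equiv0$. ∎

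Not all data admit a solution. Let

$$
I_*=\Big\{z\in I:\ \lambda(z)>0\ \text{ and }\ \liminf_{r\to0}r^{1-d}\sigma(I\cap B(z,r))>0\Big\}.
$$

**Proposition 4.5.** *If $\theta>0$ and a solution with data $(\mu_+,\mu_-)$ exists, then $(\mu_+\wedge\mu_-)(I_*)=0$.*

*Proof.* The measure $\mu=\mu_+\wedge\mu_-$ is carried by $I$. Fix $\varepsilon>0$ and let $J=\{z\in I:\lambda(z)>\varepsilon\}$. By Lemma 4.1, $b$ is bounded below by a positive constant on $J$. The Cauchy–Schwarz inequality gives

$$
\int_0^t\!\!\int_J(u_+\wedge u_-)\,d\sigma\,dr\le C_\varepsilon\sqrt{t\,\Phi(t)}.
$$

By (4.5) and (2.3), $\int_0^t\int_I(P_r^\pm\mu_\pm-u_\pm(r))\,d\sigma\,dr\le C\sqrt t\,\Phi(t)$. Therefore

$$
\int_0^t\!\!\int_J(P_r^+\mu_+\wedge P_r^-\mu_-)\,d\sigma\,dr=o(\sqrt t).\tag{4.6}
$$

By (2.1) and (2.2), $\bar p^\pm-p^\pm$ is bounded on $(0,1]\times I\times I$. So for small $r$ we have $p^\pm(r,z,z')\ge cr^{-d/2}$ whenever $z,z'\in I$ and $|z-z'|<\sqrt r$. Thus

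$$
\sqrt r\int_J(P_r^+\mu_+\wedge P_r^-\mu_-)\,d\sigma\ge c\int r^{(1-d)/2}\,\sigma\big(J\cap B(z',\sqrt r)\big)\,\mu(dz').
$$

The set $J$ is open in $I$. If $\mu(J\cap I_*)>0$, Fatou's lemma shows that the right side has a positive lower limit as $r\to0$, which contradicts (4.6). Now let $\varepsilon\to0$. ∎

## 5. Main results: rigorous statements

Throughout this section, $\mathfrak X_0^N\to(\mu_+,\mu_-)$ in probability in $\mathfrak M$, where the limit is deterministic. The index $N$ may run through any subsequence of the integers.

**Theorem 5.1 (Hydrodynamic limit).** *Suppose that $\theta_N\to\theta\in[0,\infty]$ and $\mu_+\perp\mu_-$. Then (4.5) has a unique solution $(u_+,u_-)$. Put $\mathfrak u_t^\theta=(u_+(t)m_+,u_-(t)m_-)$ for $t>0$, and $\mathfrak u_0^\theta=(\mu_+,\mu_-)$. For every $T>0$,*

$$
\sup_{0\le t\le T}\varrho(\mathfrak X_t^N,\mathfrak u_t^\theta)\to0\quad\text{in probability}.
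$$

*Moreover, $\Gamma^N$ converges vaguely in probability to the measure $\frac12b\,u_+u_-\,dt\,d\sigma$ on $[0,\infty)\times I$.*

The condition $\mu_+\perp\mu_-$ holds whenever one of the two measures does not charge $I$. The condition $\liminf N\delta_N^d>0$ implies $\theta_N\to\infty$. Thus Theorem 5.1 contains [4, Theorem 5.1], read as in Remark 2.3.

**Corollary 5.2 (Limit points and sharpness).** *Let $\delta_N\to0$ be arbitrary and let $\mu_+\perp\mu_-$.*

*(a) The limit points in law of $\mathfrak X^N$ in $D([0,T],\mathfrak M)$ are exactly the paths $\mathfrak u^\theta$, where $\theta$ ranges over the limit points of $\theta_N$ in $[0,\infty]$.*

*(b) Suppose that $\mu_\pm=u_0^\pm m_\pm$, with $u_0^\pm\in C_\infty(\bar D_\pm\setminus\Lambda_\pm)$ and $\int_I\lambda u_0^+u_0^-\,d\sigma>0$. Then the paths $\mathfrak u^\theta$, $\theta\in[0,\infty]$, are distinct on $[0,T]$. In particular, $\mathfrak X^N\to\mathfrak u^\infty$ if and only if $\theta_N\to\infty$.*

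**Theorem 5.3 (Initial layer).** *Suppose that $\theta_N\to\theta\in(0,\infty]$ and that $\mu:=\mu_+\wedge\mu_-$ is carried by $I_*$. Then (4.5) has a unique solution with data $(\mu_+-\mu,\mu_--\mu)$. The process $\mathfrak X^N$ converges to it in probability, uniformly on $[s,T]$, for all $0<s<T$.*

If $\lambda>0$ and $I$ is the closure of a relatively open Lipschitz piece of $\partial D_+$, then $I_*=I$. In that case Theorem 5.3 covers all initial measures. The hypothesis $\theta>0$ cannot be removed, as the next example shows.

**Example 5.4.** Let $\theta=0$ and $\int_I\lambda\,d\sigma>0$. By Proposition 7.1, (7.3) and (7.8), there are points $(x_N,y_N)\in I^{\delta_N}$ from which a pair rings before any fixed time $s>0$ with probability tending to one. Along a subsequence they converge to some $(z,z)$.

Start $N$ positive particles at $x_N$ and $N$ negative particles at $y_N$. Each pair $(i,i)$ that rings contains an annihilated particle, so $\liminf\mathbb E\,\Gamma^N_{0,s}(1)\ge\frac12$ for every $s>0$.

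On the other hand, Theorem 5.1 gives $\Gamma^N\to0$ for fixed starting points $(x,y)\in D_+\times D_-$. By a diagonal argument, this remains true for starting points that tend to $(z,z)$ slowly enough. Both systems have $\mu_\pm=\mathbf 1_z$, so these measures do not determine the limit.

**Remark 5.5.** We have $\int_0^t\mathbb E\langle\ell_{\delta_N}g,\mathfrak X_r^{N,+}\otimes\mathfrak X_r^{N,-}\rangle\,dr=2\,\mathbb E\,\Gamma^N_{0,t}(g)$. By Theorem 5.1, this converges to $\int_0^t\int_Ibg\,u_+u_-\,d\sigma\,dr$ for continuous $g$. This also answers, affirmatively, the question following [4, Corollary 7.12].

## 6. Hydrodynamic limit

In Sections 6.1 and 6.2 we assume only that $\theta_N\to\theta$ and $\mathfrak X_0^N\to(\mu_+,\mu_-)$.

### 6.1. Martingales and tightness

The measures of mass at most one on $[0,\infty)\times\bar D_+\times\bar D_-$ form a compact metrizable space in the vague topology. Hence $\{\Gamma^N\}$ is tight. For such a measure $\gamma$ and for $\phi\in C_\infty(\bar D_\pm\setminus\Lambda_\pm)$, put

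$$
U_t^\pm[\gamma](\phi)=\langle P_t^\pm\phi,\mu_\pm\rangle-\int_{\{r\le t\}}P^\pm_{t-r}\phi(x_\pm)\,\gamma(dr,dx_+,dx_-).
$$

Suppose that $\gamma_N\to\gamma$, that $t_N\to t$, and that $\gamma$ does not charge the time $t$. Strong continuity of $P^\pm$ then gives

$$
U^\pm_{t_N}[\gamma_N](\phi)\to U_t^\pm[\gamma](\phi).\tag{6.1}
$$

**Lemma 6.1.** *For each such $\phi$ and each $T>0$,*

$$
\mathbb E\sup_{t\le T}\big|\langle\phi,\mathfrak X_t^{N,\pm}\rangle-U_t^\pm[\Gamma^N](\phi)\big|\to0.
$$

*Proof.* We omit the sign. Let

$$
R_t(\phi)=\langle\phi,\mathfrak X_t^N\rangle-\langle P_t\phi,\mathfrak X_0^N\rangle+\int_{\{r\le t\}}P_{t-r}\phi\,d\Gamma^N.
$$

The set $\{P_t\phi:t\le T\}$ is compact in $C_\infty$, so $\mathbb E\sup_{t\le T}|\langle P_t\phi,\mathfrak X_0^N-\mu\rangle|\to0$. It remains to bound $R$.

Fix $t'>0$. The processes $M_i(t)=P_{t'-t}\phi(X_i(t))$, $t\le t'$, are bounded martingales, and they are independent given $\mathcal F_0$. They are therefore strongly orthogonal, and remain so when each is stopped at its annihilation time $\zeta_i$. We have

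$$
R_t(P_{t'-t}\phi)=\frac1N\sum_i\big(M_i(t\wedge\zeta_i)-M_i(0)\big).
$$

Doob's inequality gives $\mathbb E\sup_{t\le t'}R_t(P_{t'-t}\phi)^2\le4\|\phi\|^2/N$. Apply this with $t'=kT/n$ for $1\le k\le n$, and use $|R_t(\psi)|\le3\|\psi\|$. The result is

$$
\mathbb E\sup_{t\le T}|R_t(\phi)|\le2\|\phi\|\sqrt{n/N}+3\sup_{r\le T/n}\|P_r\phi-\phi\|.
$$

Let $N\to\infty$ and then $n\to\infty$. ∎

### 6.2. Identifying subsequential limits

Let $\tau$ be the first ring of a single pair $Z$. For $g\in C(\bar D_+\times\bar D_-)$, define

$$
q_N^g(t;x,y)=\mathbb E_{x,y}[g(Z_\tau);\tau\le t],\qquad
q^g(t;x,y)=\frac12\int_0^t\!\!\int_Ip^+(r,x,z)\,p^-(r,y,z)\,b(z)g(z,z)\,\sigma(dz)\,dr.
$$

**Proposition 6.2.** *For every $t>0$, $Nq_N^g(t)\to q^g(t)$ in $L^1(m)$.*

This is proved in Section 7. It is the only place where the behavior of $\theta_N$ enters.

**Lemma 6.3.** *For $g\ge0$, $t\ge s>0$ and $h\le1$,*

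$$
\limsup_{N\to\infty}\mathbb E\Big|\Gamma^N_{t,t+h}(g)-\langle q^g(h),\mathfrak X_t^{N,+}\otimes\mathfrak X_t^{N,-}\rangle\Big|\le C_s\|g\|h^{3/2}.
$$

*Proof.* Let $\mathcal G$ be the bipartite graph of all pairs, alive or not, that ring in $(t,t+h]$. Its expected number of edges is at most $C_sNh$. Let $W$ be the number of ordered pairs of distinct edges with a common vertex. We claim that

$$
\mathbb EW\le C_sNh^{3/2}.\tag{6.2}
$$

Put $\psi=\delta^{-1}\mathbf 1_{D_+^\delta}$, and let $j\ne j'$. Given $\mathcal F_0$ and the path $X_i^+$, the events $\{(i,j)\in\mathcal G\}$ and $\{(i,j')\in\mathcal G\}$ are independent. By (2.5), each has conditional probability at most $C_sN^{-1}\int_t^{t+h}\psi(X_i^+(r))\,dr$.

We have $\mathbb E\psi(X_i^+(r))\le C_s$ for $r\ge s$, and $P_r^+\psi\le C/\sqrt r$ by (2.3). The Markov property gives

$$
\mathbb E\Big(\int_t^{t+h}\psi(X_i^+(r))\,dr\Big)^2\le C_s\iint_{t<r<r'<t+h}\frac{dr\,dr'}{\sqrt{r'-r}}\le C_sh^{3/2}.
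$$

The same argument applies when the common vertex is negative. Summing over at most $2N^3$ triples proves (6.2).

Consider now the pairs $e$ whose members are both alive at time $t$. If $e\in\mathcal G$, let $Y_e$ be the value of $g$ at the position of $e$ at its first ring after $t$. Otherwise let $Y_e=0$. Put $Y=N^{-1}\sum_eY_e$.

Every annihilation in $(t,t+h]$ occurs at one of these first rings. Conversely, if such a pair $e$ is an isolated edge of $\mathcal G$, its first ring is an annihilation. Hence

$$
0\le Y-\Gamma^N_{t,t+h}(g)\le\|g\|W/N.
$$

Given $\mathcal F_t$, the variables $Y_e$ are nonnegative, and those belonging to disjoint pairs are independent. Thus

$$
\mathbb E\operatorname{Var}(Y\mid\mathcal F_t)\le\|g\|^2N^{-2}(C_sNh+\mathbb EW)\to0.
$$

Finally, $\mathbb E[Y\mid\mathcal F_t]=\langle Nq_N^g(h),\mathfrak X_t^{N,+}\otimes\mathfrak X_t^{N,-}\rangle$. By (3.1) and Proposition 6.2, replacing $Nq_N^g(h)$ by $q^g(h)$ produces an error that tends to zero in $L^1(\mathbb P)$. ∎

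**Proposition 6.4.** *Let $\Gamma$ be a subsequential limit in law of $\Gamma^N$. Almost surely there are a measure $\nu\le\mu_+\wedge\mu_-$ and a solution $u$ with data $(\mu_+-\nu,\mu_--\nu)$ such that*

$$
\Gamma=\mathbf 1_0\otimes\nu+\tfrac12b\,u_+u_-\,dt\,d\sigma,\qquad U_t^\pm[\Gamma]=u_\pm(t)m_\pm\quad(t>0).
$$

*Proof.* Annihilations occur in $I^{\delta_N}$, so $\Gamma$ is carried by $[0,\infty)\times I$. Let $\nu=\Gamma(\{0\}\times\cdot)$, and define

$$
u_\pm(t,x)=P_t^\pm\mu_\pm(x)-\int_{[0,t)\times I}p^\pm(t-r,x,z)\,\Gamma(dr,dz).\tag{6.3}
$$

By (3.1), each fixed time $t>0$ is a.s. not charged by $\Gamma$. For such $t$, $u_\pm(t)$ is the density of $U_t^\pm[\Gamma]$. By Lemma 6.1 and (6.1), $\mathfrak X_t^{N,\pm}$ converges in law to $u_\pm(t)m_\pm$, jointly with $\Gamma^N$ and jointly for finitely many $t$. In particular, for each fixed $t\ge s>0$, a.s. $0\le u_\pm(t)\le C_s$ almost everywhere.

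Fix $0<s<t$ and a continuous $g\ge0$. Put $h=(t-s)/n$ and $t_k=s+kh$, and define

$$
S_n=\frac12\sum_{k=0}^{n-1}\int_0^h\!\!\int_Ibg\,\big(P_r^+u_+(t_k)\big)\big(P_r^-u_-(t_k)\big)\,d\sigma\,dr.
$$

We pass to the limit in Lemma 6.3. Removing the times $r<\varepsilon$ from the integral defining $q^g(h)$ changes it by at most $C\varepsilon\|g\|$ in $L^1(m)$. This error is controlled by (3.1) before the limit, and by the bound on $u_\pm$ after it. The truncated kernel is continuous and vanishes when $x\in\Lambda_+$ or $y\in\Lambda_-$, so it defines a continuous functional on $\mathfrak M$. Letting $N\to\infty$, then $\varepsilon\to0$, and summing over $k$, we obtain

$$
\mathbb E|\Gamma_{s,t}(g)-S_n|\le C_s\|g\|\,nh^{3/2}=O(n^{-1/2}).
$$

By the Borel–Cantelli lemma, a.s. $S_n\to\Gamma_{s,t}(g)$ along $n=4^j$. This holds simultaneously for all rational $s<t$ and all $g$ in a countable dense set of nonnegative functions. Since $S_n\le C_s(t-s)\int_Ig\,d\sigma$, we conclude that

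$$
\Gamma\le C_s\,dt\,d\sigma\quad\text{on }(s,\infty)\times I.\tag{6.4}
$$

By (6.4) and (2.3), the times $r\in(t-\varepsilon,t)$ contribute $O(\sqrt\varepsilon)$ to (6.3), locally uniformly in $t>0$. The remaining part is continuous in $(t,x)$. So $u_\pm$ is continuous on $(0,\infty)\times\bar D_\pm$, and hence nonnegative everywhere.

The same bound gives $0\le P_r^\pm u_\pm(t_k)-u_\pm(t_k+r)\le C_s\sqrt r$. Therefore $S_n\to\frac12\int_s^t\int_Ibg\,u_+u_-\,d\sigma\,dr$, which identifies $\Gamma$ on $(0,\infty)\times I$.

Finally, for $\phi\ge0$ we have $0\le U_t^\pm[\Gamma](\phi)\le\langle P_t^\pm\phi,\mu_\pm-\nu\rangle$. Letting $t\to0$ gives $\nu\le\mu_\pm$. Equation (6.3) is now (4.5) with data $(\mu_+-\nu,\mu_--\nu)$. ∎

### 6.3. Proofs of the main results

*Proof of Theorems 5.1 and 5.3.* Let $\Gamma$, $\nu$ and $u$ be as in Proposition 6.4. Under the hypotheses of Theorem 5.1, $\nu=0$. Under those of Theorem 5.3, the measure

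$$
(\mu_+-\nu)\wedge(\mu_--\nu)=\mu-\nu
$$

is carried by $I_*$, so Proposition 4.5 gives $\nu=\mu$.

In both cases a solution with the stated data exists, and it is unique by Proposition 4.4. Thus $\Gamma$ is deterministic and independent of the subsequence, and $\Gamma^N\to\Gamma$ in probability.

By (6.1), $U_t^\pm[\Gamma^N](\phi)\to U_t^\pm[\Gamma](\phi)$ in probability, uniformly on every compact interval containing no time charged by $\Gamma$. This covers $[0,T]$ in Theorem 5.1 and $[s,T]$ in Theorem 5.3. Lemma 6.1, applied to a countable dense set of $\phi$, completes the proof. ∎

*Proof of Corollary 5.2.* Part (a) follows from Theorem 5.1 and the compactness of $[0,\infty]$.

For (b), suppose that $\theta<\theta'$ give the same solution $u$ on $[0,T]$. Subtract the two equations (4.5) and integrate in $x$ to get

$$
\int_0^t\!\!\int_I(P^+_{t-r}1)\,(\lambda_{\theta'}-\lambda_\theta)\,\rho_+\rho_-\,u_+u_-\,d\sigma\,dr=0.
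$$

Since $u_\pm\le\|u_0^\pm\|$, (2.3) shows that $u_\pm(r)\to u_0^\pm$ uniformly as $r\to0$. Dividing by $t$ and letting $t\to0$ gives $\int_I(\lambda_{\theta'}-\lambda_\theta)\rho_+\rho_-u_0^+u_0^-\,d\sigma=0$. This contradicts Lemma 4.1. ∎

## 7. The two-particle problem

This section proves Proposition 6.2. Let $\bar\tau$ be the first ring of the unkilled pair $\bar Z$, and set

$$
H_N(x,y)=\mathbb E_{x,y}\,e^{-\bar\tau}\in[0,1].
$$

Sum $e^{-t}$ over all rings, and subtract for each ring the contribution of the next one. Taking expectations gives

$$
H_N=\int_0^\infty e^{-t}\,\bar{\mathbf P}_t\big[V_N(1-H_N)\big]\,dt.\tag{7.1}
$$

Let $A=\operatorname{diag}(\mathbf a_+(x),\mathbf a_-(y))$. The Dirichlet form of $\bar Z$ is the product form $\frac12\int A\nabla f\cdot\nabla g\,dm$ on $W^{1,2}(D_+\times D_-)$; see [1, Chapter V]. Let $\mathcal E_1$ be this form plus the $L^2(m)$ inner product. Since $V_N$ is bounded, (7.1) implies that $H_N\in W^{1,2}(D_+\times D_-)$ and

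$$
\mathcal E_1(H_N,\varphi)=\int V_N(1-H_N)\varphi\,dm,\qquad\varphi\in W^{1,2}(D_+\times D_-).\tag{7.2}
$$

**Proposition 7.1.** *If $\theta_N\to\theta\in[0,\infty]$, then $\ell_{\delta_N}(1-H_N)\,dm\to b\,d\sigma|_I$ weakly as measures on $\bar D_+\times\bar D_-$.*

### 7.1. Results about Minkowski content

Let $d\ge2$. For $\sigma$-a.e. $z\in I$, the following hold as $\delta\to0$.

- **(G1)** Each compact subset of $\{\xi:\pm\xi\cdot\vec n>0\}$ eventually lies in $\delta^{-1}(D_\pm-z)$. Indeed, both boundaries are differentiable at a.e. $z$ by Rademacher's theorem. The two tangent half-spaces are opposite because the domains are disjoint.
- **(G2)** The measure $\mathcal H^{d-1}$ on $\delta^{-1}(\partial D_+-z)$ converges vaguely to $\mathcal H^{d-1}$ on $\vec n^\perp$, and so does $\mathcal H^{d-1}$ on $\delta^{-1}(I-z)$. This is the existence of approximate tangent planes for rectifiable sets [14, Theorem 10.2].
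- **(G3)** $\delta^{-d}\int_{D_\pm\cap B(z,R\delta)}|\mathbf a_\pm-\mathbf a_\pm(z)|\,dx\to0$ for every $R$. This is the Lebesgue point property of traces [8, Section 5.3].

For such $z$, let $\Omega=\{(\xi,\eta):\xi\cdot\vec n>0>\eta\cdot\vec n\}$. Write $\xi'$ for the projection of $\xi$ onto $\vec n^\perp$, and put

$$
\pi_z(\xi,\eta)=(\xi\cdot\vec n,\,-\eta\cdot\vec n,\,\xi'-\eta')=(\alpha,\beta,w).
$$

The map $(\xi,\eta)\mapsto(\pi_z(\xi,\eta),\xi')$ is a volume-preserving bijection from $\Omega$ onto $Q\times\vec n^\perp$. For a function $F$ on $D_+\times D_-$, extended by zero, write $F^{z,\delta}(\xi,\eta)=F(z+\delta\xi,z+\delta\eta)$. Since

$$
\min_{e\in\vec n^\perp}\big(|\xi-e|^2+|\eta-e|^2\big)=\alpha^2+\beta^2+|w|^2/2,
$$

(G1) and (G2) imply that $(\mathbf 1_{I^\delta})^{z,\delta}\to\mathbf 1_{Q_1}\circ\pi_z$ almost everywhere.

**Lemma 7.2.** *Let $\delta=\delta_N\to0$.*

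*(a) Suppose that $|F_N|\le C\mathbf 1_{I^\delta}$ and that, for a.e. $z\in I$, $F_N^{z,\delta}\to\Psi_z\circ\pi_z$ weak-∗ in $L^\infty(\mathbb R^{2d})$. Then*

$$
\delta^{-d-1}\int F_N\,dx\,dy\to\int_I\Big(\int_{Q_1}\Psi_z\Big)\sigma(dz).
$$

*(b) Every subsequence has a further subsequence along which, for a.e. $z\in I$,*

$$
L_N^z:=\delta^{d+1}\ell_\delta^{z,\delta}\to\frac{\lambda(z)}{v_d}\mathbf 1_{Q_1}\circ\pi_z\quad\text{in }L^1_{\rm loc}.
$$

*Proof.* (a) By Fubini's theorem,

$$
\delta^{-d-1}\int F_N=\int_{\partial D_+}\sigma(dz)\int F_N^{z,\delta}\,k_N^z\,d\xi\,d\eta,\qquad
k_N^z(\xi)=\frac{\delta^{d-1}\mathbf 1_{\{|\xi|<2\}}}{\sigma(\partial D_+\cap B(z+\delta\xi,2\delta))}.
$$

Where the integrand is nonzero, $z+\delta\xi$ is within $\delta$ of $\partial D_+$. There $k_N^z\le C$ by the Lipschitz property, and $|\eta|<4$. So the inner integral is bounded. If $z\notin I$, it vanishes for large $N$ because $I$ is closed.

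For a.e. $z\in I$, (G2) shows that for $|\xi\cdot\vec n|<2$,

$$
k_N^z(\xi)\to k(\xi):=\frac{\mathbf 1_{\{|\xi|<2\}}}{\mathcal H^{d-1}(\vec n^\perp\cap B(\xi,2))}.
$$

For each fixed $\xi\cdot\vec n\in(0,1)$ we have $\int k\,d\xi'=1$. The inner integral therefore tends to $\int_{Q_1}\Psi_z$, and dominated convergence applies.

(b) For $\ell^0_\delta$ in place of $\ell_\delta$, the convergence follows from the observation preceding the lemma. Fubini's theorem and the bound $\sigma(I\cap B(x,R\delta))\le C_R\delta^{d-1}$ give

$$
\int_I\sigma(dz)\int_{|\xi|,|\eta|<R}\delta^{d+1}\big|(\ell_\delta-\ell_\delta^0)^{z,\delta}\big|\,d\xi\,d\eta\le C_R\|\ell_\delta-\ell_\delta^0\|_{L^1}\to0.
$$

Pass to a subsequence converging for a.e. $z$ and every integer $R$. ∎

In particular,

$$
\ell_\delta\,dm\to\lambda\rho_+\rho_-\,d\sigma|_I\quad\text{weakly}.\tag{7.3}
$$

This also holds for $d=1$, where $I^\delta$ is a quarter disc of area $v_1\delta^2$.

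### 7.2. Proposition 7.1 for $\theta=\infty$ and $\theta=0$

By (7.1) and (2.6), $\|H_N\|\le C/\theta_N$ in every dimension. Together with (7.3), this settles the case $\theta=\infty$.

For $\theta=0$, put $M_N=\int\ell_\delta(1-H_N)\,dm$. Let $\psi_N\in W^{1,2}(D_+\times D_-)$ equal $1$ on $I^\delta$. By (7.2),

$$
\mathcal E_1(H_N,H_N)\le\frac{M_N}{2N}=\mathcal E_1(H_N,\psi_N).\tag{7.4}
$$

The Cauchy–Schwarz inequality then gives $M_N\le2N\mathcal E_1(\psi_N,\psi_N)$.

If $d\ge2$, take $\psi_N=1\wedge(3-|x-y|/\delta)^+$. A segment from $x\in D_+$ to $y\in D_-$ meets $\partial D_+$, so $\psi_N$ is supported on a set of volume $O(\delta^{d+1})$. Hence $\mathcal E_1(\psi_N,\psi_N)\le C\delta^{d-1}$.

If $d=1$, assume that $I=\{0\}$ and $D_+\subset(0,\infty)$. Put $a_\pm=\mathbf a_\pm(0)$ and use the coordinates

$$
(x,y)=(\sqrt{a_+}\,r\cos\omega,\ -\sqrt{a_-}\,r\sin\omega),\qquad0<\omega<\pi/2.
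$$

Choose $r_0$ so that the sector $\{r<r_0\}$ lies in $D_+\times D_-$, and choose $r_N=C\delta$ so that $I^\delta\subset\{r<r_N\}$. Take

$$
\psi_N=1\wedge\frac{\log^+(r_0/r)}{\log(r_0/r_N)}.\tag{7.5}
$$

Then $\mathcal E_1(\psi_N,\psi_N)\le C/\log(1/\delta)$.

In both cases $M_N\le C\theta_N\to0$, as required.

### 7.3. Proposition 7.1 for $0<\theta<\infty$ and $d\ge2$

It suffices to argue along a subsequence as in Lemma 7.2(b). Fix a point $z$ satisfying (G1)–(G3) and the conclusion of that lemma. Let $H$ be any weak-∗ limit point of $\tilde H_N:=H_N^{z,\delta}$. We show that $H=H_z\circ\pi_z$ on $\Omega$.

*Step 1: decay.* Suppose that $|x-y|=R\delta$ with $R\ge4$. A ring before time $R\delta^2$ requires one of the particles to move a distance at least $R\delta/4$. By (2.4), this has probability at most $C/R$. By (2.6), later rings contribute to $H_N(x,y)$ at most

$$
\int_{R\delta^2}^\infty e^{-t}\,\bar{\mathbf P}_tV_N\,dt\le C\theta_N^{-1}R^{-(d-1)/2}+C/N.
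$$

Therefore

$$
0\le H(\xi,\eta)\le C(1+|\xi-\eta|)^{-1/2}.\tag{7.6}
$$

*Step 2: the limit equation.* Let $\Omega_N$ be the rescaled domain, and put $\tilde A_N=A^{z,\delta}$ and $\tilde\rho_N=(\rho_+\otimes\rho_-)^{z,\delta}$. Equation (7.2) becomes

$$
\int_{\Omega_N}\big(\tilde A_N\nabla\tilde H_N\cdot\nabla\varphi+2\delta^2\tilde H_N\varphi\big)\tilde\rho_N=\frac1{\theta_N}\int_{\Omega_N}L_N^z(1-\tilde H_N)\varphi\,\tilde\rho_N.
$$

Take $\varphi=\chi^2\tilde H_N$ with a smooth cutoff $\chi$. Since $\tilde H_N$ and $L_N^z$ are bounded, this shows that $\mathbf 1_{\Omega_N}\nabla\tilde H_N$ is bounded in $L^2_{\rm loc}(\mathbb R^{2d})$. By (G1), it converges weakly to $\mathbf 1_\Omega\nabla H$ along the subsequence defining $H$.

By (G1) and (G3), $\tilde\rho_N\tilde A_N\to\rho_+(z)\rho_-(z)A_z\mathbf 1_\Omega$ strongly in $L^2_{\rm loc}$, where $A_z=\operatorname{diag}(\mathbf a_+(z),\mathbf a_-(z))$. The functions $L_N^z$ also converge strongly. Hence

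$$
\theta\int_\Omega A_z\nabla H\cdot\nabla\varphi=\frac{\lambda(z)}{v_d}\int_{\pi_z^{-1}(Q_1)}(1-H)\varphi\tag{7.7}
$$

for all $\varphi\in C_c^\infty(\mathbb R^{2d})$. By density, (7.7) holds for all $\varphi\in W^{1,2}(\Omega)$ with bounded support.

*Step 3: translation invariance.* Let $e\in\vec n^\perp$ and $\varepsilon>0$. The function $H^e=H(\cdot+(e,e))$ also satisfies (7.6) and (7.7). So there is an $R$ such that $W=(H^e-H-\varepsilon)^+$ vanishes for $|\xi-\eta|>R$.

Subtract the two equations and test with $\chi^2W$, where $\chi$ is a compactly supported Lipschitz function of $\xi'$. The zero-order term has a favorable sign, so

$$
\int_\Omega\chi^2|\nabla W|^2\le C\int_\Omega|\nabla\chi|^2W^2.
$$

The function $W$ vanishes when $\xi\cdot\vec n>R$. Poincaré's inequality in that variable gives $\int\chi^2W^2\le CR^2\int|\nabla\chi|^2W^2$. Take $\chi=(e^{-\kappa|\xi'|}-1/j)^+$ and let $j\to\infty$ to obtain

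$$
\int_\Omega e^{-2\kappa|\xi'|}W^2\le CR^2\kappa^2\int_\Omega e^{-2\kappa|\xi'|}W^2<\infty.
$$

Choosing $\kappa$ small forces $W=0$. Since $\varepsilon$ and $e$ are arbitrary, $H=\hat H\circ\pi_z$ for some function $\hat H$ on $Q$.

*Step 4: identification.* In (7.7) take $\varphi=\chi(\xi')\,f\circ\pi_z$, where $\chi\in C_c^\infty(\vec n^\perp)$ has integral one. The terms containing $\nabla\chi$ integrate to zero. Thus $\hat H$ satisfies (4.3) for all $f\in W^{1,2}(Q)$ with bounded support.

Since $|\xi-\eta|\ge|\pi_z(\xi,\eta)|$ on $\Omega$, (7.6) shows that $f_\varepsilon=(\hat H-\varepsilon)^+$ has bounded support. Testing with it gives $\theta\,\mathcal D_z(f_\varepsilon,f_\varepsilon)\le\lambda(z)$. Letting $\varepsilon\to0$, we find that $\hat H\in\dot W(Q)$. Hence $\hat H=H_z$.

It follows that $\tilde H_N\to H_z\circ\pi_z$ weak-∗ for a.e. $z$. For continuous $g$, apply Lemma 7.2(a) to $F_N=\delta^{d+1}\ell_\delta(1-H_N)\,g\,(\rho_+\otimes\rho_-)$. By (4.4), the limit is $\int_Ibg\,d\sigma$. ∎

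### 7.4. Proposition 7.1 for $0<\theta<\infty$ and $d=1$

Since $I$ is a point, it suffices to find the limit of $M_N$. We use the coordinates and the function $\psi_N$ of (7.5). Put $\rho_0=\rho_+(0)\rho_-(0)$ and $L=\log(1/\delta)$, so that $N/L\to\theta$.

Let $c_N$ be the mean of $H_N$ over $\{r<r_N\}$, and let $[H_N]_r$ be its angular mean at radius $r$. By (7.4), $\mathcal E_1(H_N,H_N)\le C/N$. The Poincaré and trace inequalities, which are scale invariant in two dimensions, give

$$
\delta^{-2}\int_{r<r_N}|H_N-c_N|^2+\big|[H_N]_{r_N}-c_N\big|^2+[H_N]_{r_0}^2\le C/N.
$$

Together with (7.3), this yields

$$
M_N=\lambda\rho_0(1-c_N)+o(1).
$$

We also have $M_N=2N\mathcal E_1(H_N,\psi_N)$. Here $\|\psi_N\|_{L^2}=O(1/L)$ and $|\nabla\psi_N|\le C/(rL)$. By continuity of the coefficients at the origin,

$$
\big\|\big((\rho_+\otimes\rho_-)A-\rho_0A(0,0)\big)\nabla\psi_N\big\|_{L^2}=o(L^{-1/2}).
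$$

So freezing the coefficients and dropping the zero-order term changes $M_N$ by $N\cdot O(N^{-1/2})\cdot o(L^{-1/2})=o(1)$. Computing the frozen form in polar coordinates gives, with $\kappa$ as in (4.1),

$$
M_N=\frac{N\kappa\rho_0}{\log(r_0/r_N)}\big([H_N]_{r_N}-[H_N]_{r_0}\big)+o(1)=\kappa\theta\rho_0c_N+o(1).
$$

Comparing the two expressions for $M_N$ shows that $c_N\to\lambda/(\lambda+\kappa\theta)$. Hence $M_N\to\rho_0\lambda_\theta$, which completes the proof of Proposition 7.1. ∎

### 7.5. Proof of Proposition 6.2

We first show that, for each $s>0$,

$$
\sup_{I^{\delta_N}}\big|q_N^g(s)-gH_N\big|\to0.\tag{7.8}
$$

Construct $\tau$ and $\bar\tau$ from the same unkilled path and the same Poisson process, so that $\tau\ge\bar\tau$. Let $\varepsilon<s\wedge1$ and $T'>s$, and let $\eta$ be less than half the distance from $I$ to $\Lambda_+\cup\Lambda_-$. By (2.6) and (2.4), the event

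$$
\{\varepsilon<\bar\tau\le T'\}\cup\Big\{\sup_{r\le\varepsilon}|\bar Z_r-\bar Z_0|\ge\eta\Big\}
$$

has probability at most $C_\varepsilon T'/N+C\varepsilon/\eta^2$.

Outside this event, for large $N$ and a starting point in $I^{\delta_N}$, there are two possibilities. Either $\tau=\bar\tau\le\varepsilon$ and $|Z_\tau-Z_0|<\eta$, or $\tau\ge\bar\tau>T'$. In both cases

$$
\big|g(Z_\tau)\mathbf 1_{\{\tau\le s\}}-g(Z_0)e^{-\bar\tau}\big|\le\omega_g(\eta)+\|g\|(\varepsilon+e^{-T'}),
$$

where $\omega_g$ is the modulus of continuity of $g$. Let $N\to\infty$, then $\varepsilon\to0$, and finally $\eta\to0$ and $T'\to\infty$. This proves (7.8).

Next, sum $g$ over all rings of $Z$ up to time $t$. For each ring, subtract the value of $g$ at the next ring, if that ring occurs by time $t$. Only the first ring remains, so

$$
Nq_N^g(t)=\frac12\int_0^t\mathbf P_r\big[\ell_{\delta_N}\big(g-q_N^g(t-r)\big)\big]\,dr.
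$$

Fix $0<r<t$. By (7.8) and Proposition 7.1, the measures $\ell_{\delta_N}(g-q_N^g(t-r))\,dm$ converge weakly to $bg\,d\sigma|_I$. Their total variations are at most $C\|g\|$.

The kernel of $\mathbf P_r$ is bounded and continuous. The integrand therefore converges pointwise and boundedly, and hence in $L^1(m)$, to

$$
\int_Ip^+(r,x,z)\,p^-(r,y,z)\,b(z)g(z,z)\,\sigma(dz).
$$

Its $L^1(m)$ norm is at most $C\|g\|$, uniformly in $r$ and $N$. Dominated convergence in $r$ finishes the proof. ∎
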